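\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up criteria for the generalized KdV equation]{The supercritical generalized KdV equation:
Blow-up criteria outside the potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove finite time blow-up criteria for general $H^1$ solutions of
$\partial_tu+\partial_x^3u+\partial_x(u^{k+1})=0$, with no assumption of decay or of closeness to a soliton.
For every integer $k\geq7$, a nonzero solution with nonpositive energy either blows up or falls below a definite
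negative level, within a time determined by its mass and energy. For large $k$ this alternative holds for all data
below the ground state threshold that lie outside the potential well. For odd $k\geq9$ the lower bound can be
replaced by an upper bound on a critical norm. Unconditionally, it follows that for large odd $k$ arbitrarily small
perturbations of the soliton grow in $\dot H^1$ by a factor of at least $(k/7)^{k/2}$. The main tool is an
interaction functional between $u$ and $u^2$, whose weight is truncated by means of a convex envelope.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We study real solutions of the initial value problem (IVP) for the focusing generalized Korteweg-de Vries (gKdV)
equation
\begin{equation}\label{gkdv}
\begin{cases}
\partial_tu+\partial_x^3u+\partial_x(u^{k+1})=0,\quad x\in\R,\ t>0,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $k\geq5$ is an integer. When $k$ is odd, the change $u\mapsto-u$ reduces the other sign of the nonlinearity to
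this one. The flow preserves the mass and the energy,
$$
M(u)=\int u^2dx,\qquad E(u)=\frac12\int u_x^2\,dx-\frac1{k+2}\int u^{k+2}dx,
$$
and commutes with the scaling $u\mapsto\lambda^{2/k}u(\lambda x,\lambda^3t)$, whose critical Sobolev index is
$s_k=(k-4)/2k$. For $u_0\in H^1(\R)$ we write $[0,T^*)$ for the maximal interval of existence.

Let $Q$ be the positive even $H^1$ solution of $Q''-Q+Q^{k+1}=0$, and set
$$
\cG(f)=\frac{\|\partial_xf\|_{L^2}^{s_k}\|f\|_{L^2}^{1-s_k}}{\|\partial_xQ\|_{L^2}^{s_k}\|Q\|_{L^2}^{1-s_k}}.
$$
Our starting point is the following result of Farah, Linares and Pastor \cite{FLP}.

\begin{theorem}\label{well}
If $u_0\in H^1(\R)$ satisfies $E(u_0)\geq0$,
\begin{equation}\label{below}
E(u_0)^{s_k}M(u_0)^{1-s_k}<E(Q)^{s_k}M(Q)^{1-s_k}
\end{equation}
and $\cG(u_0)<1$, then $T^*=\infty$ and $\cG(u(t))<1$ for all $t$.
\end{theorem}

These data form the potential well. The remaining data below the threshold form the set
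$$
\cB=\big\{u_0\in H^1(\R)\setminus\{0\}:\ E(u_0)\leq0,\ \text{ or }\ E(u_0)>0,\ \eqref{below}\text{ holds and }
\cG(u_0)>1\big\}.
$$
For the nonlinear Schr\"odinger equation, such data blow up in finite time if they have finite variance, by the
virial argument of Glassey \cite{G} (see Holmer and Roudenko \cite{HR}). No such argument is known for \eqref{gkdv},
and blow-up for $k>4$ is singled out as an open problem in \cite{FLP}.

We review what has been proved. For $k=4$, negative energy leads to blow-up when the mass is close to $M(Q)$, by
Merle \cite{Me}, Martel and Merle \cite{MM}, and Martel, Merle and Rapha\"el \cite{MMR}. The dynamics at and below
$M(Q)$ were recently described by Zhang, Liu and Li \cite{ZLL}. For real exponents slightly above the critical one,
Koch \cite{Ko} constructed self-similar solutions, and Lan \cite{L} proved stable blow-up near the soliton. All these
blow-up results are perturbative.

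For integer $k\geq5$, Bona, Souganidis and Strauss \cite{BSS} proved that the soliton is unstable. Combet \cite{C}
and Jin, Lin and Zeng \cite{JLZ} described the flow in a small neighborhood of it. Blow-up is observed numerically
\cite{BDKM}, \cite{KP}, and properties of solutions which are assumed to blow up are studied in \cite{FP},
\cite{FM}. Scattering holds for the defocusing equation with $k$ even \cite{FLPV}, and in part of the potential well
\cite{S}. We know of no result which follows a general solution with data in $\cB$ once it is far from the soliton.

Our first result is a Morawetz estimate for solutions that are bounded from below.

\begin{theorem}\label{T1}
Let $k\geq7$ and $\varepsilon>0$. There is $C=C(k,\varepsilon)$ with the following property. Let $u$ be an $H^1$
solution of \eqref{gkdv} with mass $M$ and energy $E$, and let $T<T^*$ and $\beta>0$. If $u\geq-\beta$ on
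$\R\times[0,T]$, then
$$
\Big(\frac{k-6}2-\varepsilon\Big)\int_0^T\|\partial_xu(t)\|_{L^2}^2\,dt\leq
\big(kE+\varepsilon|E|+C\beta^kM\big)T+C\beta^{-2}M^2 .
$$
\end{theorem}

Thus a global solution which is bounded from below cannot satisfy $\|\partial_xu(t)\|_{L^2}\to\infty$. The main
consequence is a criterion of Glassey type.

\begin{theorem}\label{T2}
Let $k\geq7$. There are $c_k,C_k>0$ with the following property. Let $u_0\in H^1(\R)\setminus\{0\}$ have mass $M$
and energy $E\leq0$, and set
$$
L=M^{-2/(k-4)}+(|E|/M)^{1/k}.
$$
If $T<T^*$ and $u\geq-c_kL$ on $\R\times[0,T]$, then
$$
T\leq C_kML^{-(k+2)}\qquad\text{and}\qquad\int_0^T\|\partial_xu(t)\|_{L^2}^2\,dt\leq C_kM^2L^{-2}.
$$
In particular, the solution blows up in finite time unless its minimum falls below $-c_kL$.
\end{theorem}

For large $k$ we reach the whole of $\cB$, and the lower bound need not be small. The set $\cB$ contains $aQ$ for
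every $a>1$, and $\max Q\to1$ as $k\to\infty$. By scaling there is no loss in assuming $M(u_0)=M(Q)$.

\begin{theorem}\label{T3}
There are absolute constants $k_0$ and $c_0>0$ such that the following holds for $k\geq k_0$. Put $b_k=1/2$ if $k$
is even and $b_k=c_0k$ if $k$ is odd. Let $u_0\in\cB$ and $M(u_0)=M(Q)$. If $T<T^*$ and $u\geq-b_k$ on
$\R\times[0,T]$, then
\begin{equation}\label{life}
T+\int_0^T\|\partial_xu(t)\|_{L^2}^2\,dt\leq C(k,E(u_0)).
\end{equation}
In particular, $T^*<\infty$ if $u\geq-b_k$ on $\R\times[0,T^*)$.
\end{theorem}

For odd $k$ there is also a criterion with no lower bound. Let
$$
\cN(f)=\sup_{a>0}\,a^{k/2}\,|\{x:f(x)>a\}| .
$$
This is a power of the weak $L^{k/2}$ norm of the positive part of $f$. It is scale invariant, so it is constant
along a self-similar solution.

\begin{theorem}\label{T4}
Let $k\geq9$ be odd, $u_0\in\cB$ and $M(u_0)=M(Q)$. Assume that $E(u_0)\leq0$ or that $k\geq k_0$. Let $T<T^*$, and
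suppose that for each $t\in[0,T]$ at least one of the inequalities
\begin{equation}\label{hyp4}
\cN(u(t))\leq k^{-1/2}(k/7)^{(k+4)/2},\qquad \cG(u(t))\leq k^{-1/2}(k/7)^{(k+4)/4}
\end{equation}
holds. Then \eqref{life} holds.
\end{theorem}

Since $\cG(u(t))\to\infty$ at a finite blow-up time, we obtain a statement whose hypotheses concern the data alone.

\begin{corollary}\label{growth}
Let $k$ and $u_0$ be as in Theorem \ref{T4}. There is $t<T^*$, with $t\leq C(k,E(u_0))$, such that
$$
\|\partial_xu(t)\|_{L^2}>\big(k^{-1}(k/7)^{(k+4)/2}\big)^{k/(k-4)}\,\|\partial_xQ\|_{L^2}.
$$
\end{corollary}

The factor exceeds $10^5$ for $k=21$, and it exceeds $(k/7)^{k/2}$ for $k\geq49$.

\begin{remark}
These results fall short of the conjecture that every $u_0\in\cB$ blows up. Theorems \ref{T2}--\ref{T4} are
alternatives. They say what a solution must do in order to survive, but we do not prove that the lower bound, or
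\eqref{hyp4}, persists for any given datum. The exponents $k=5,6$ are not covered.
\end{remark}

We now describe the proof. Tao's monotonicity formula \cite{T} compares the transport of mass and of energy. We
compare instead the transport of $u$ and of $u^2$. This is the pair of conservation laws used in compensated
compactness by Tartar \cite{Ta}; for the corresponding interaction identity see Golse and Perthame \cite{GP}. The
conservation of $\int u$ was used in virial estimates for gKdV by Mu\~noz and Ponce \cite{MP}. Up to small errors,
the interaction functional has time derivative
\begin{equation}\label{defT}
\cT(u)=\int u\Big(\frac k{k+2}u^{k+2}-3u_x^2\Big)dx .
\end{equation}
Without the weight $u$, this would equal $\frac{k-6}2\|u_x\|_{L^2}^2-kE$, which is positive if $k>6$ and $E\leq0$.
With the weight it has no sign, since the kinetic energy may sit at a much greater height than the potential energy.

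The new step is to replace the weight $u$ by a constant $\lambda$ wherever $u$ is large. The pointwise truncation
$\min(u,\lambda)$ does not satisfy a conservation law. We therefore spread the excess of $u$ over $\lambda$ sideways,
until we obtain a function which is at most $\lambda$ and has the same integral and first moment. This operation is
known in potential theory as partial balayage \cite{GS}, and on the line it is given by a convex envelope. The flux
of the new density is an average of the flux of $u$. The lower bound on $u$ lets us estimate this average by
H\"older's inequality. The dispersion produces boundary terms, which become small after averaging in $\lambda$.

Section \ref{prelim} collects notation and known facts. The interaction identity is proved in Section
\ref{interaction}. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{negative}, and Theorems \ref{T3} and
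\ref{T4} in Section \ref{large}.

\section{Notation and Preliminaries}\label{prelim}

We write $a\lesssim b$ if $a\leq Cb$ with an absolute constant $C$, and $a\lesssim_kb$ if $C$ may depend on $k$.
We put $f_+=\max(f,0)$ and
$$
\alpha=\frac4k,\qquad\gamma=\frac k{k+2},\qquad K(f)=\int f_x^2,\qquad P(f)=\int f^{k+2},
$$
$$
\kappa(f)=\frac{K(f)}{K(Q)},\qquad p(f)=\frac{P(f)}{P(Q)} .
$$
A solution is called smooth if its initial value belongs to $H^\infty(\R)=\bigcap_mH^m(\R)$.

\begin{lemma}\label{local}
Each $u_0\in H^1(\R)$ gives rise to a maximal solution $u\in C([0,T^*);H^1)$, which conserves $M$ and $E$. If
$T^*<\infty$, then $K(u(t))\to\infty$ as $t\uparrow T^*$. Higher Sobolev regularity persists on $[0,T^*)$. For
$T<T^*$, the flow is defined and continuous from an $H^1$ neighborhood of $u_0$ into $C([0,T];H^1)$.
\end{lemma}
\begin{proof}
See Kenig, Ponce and Vega \cite{KPV} and \cite[Theorem 1.1]{FLP}.
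\end{proof}

Consequently, on $[0,T]$ every $H^1$ solution is a limit of smooth solutions of the same mass. The convergence holds
in $C([0,T];H^1)$, hence uniformly.

The ground state is $Q(x)=(\frac{k+2}2)^{1/k}\operatorname{sech}^{2/k}(\frac{kx}2)$. It satisfies
\begin{equation}\label{Q}
(Q')^2=Q^2-\frac2{k+2}Q^{k+2},\qquad K(Q)=\frac k{k+4}M(Q),\qquad\gamma P(Q)=2K(Q).
\end{equation}
In particular $P(Q)\geq M(Q)$. Since $Q\leq(2k+4)^{1/k}e^{-|x|}$, we have $M(Q)\leq2$ for $k\geq9$. Multiplying the
equation for $Q$ by $Q^2$ and the first identity in \eqref{Q} by $Q$, and integrating, we find $\cT(Q)=0$. By
\eqref{Q},
\begin{equation}\label{energy}
\kappa(f)-\alpha p(f)=(1-\alpha)E(f)/E(Q).
\end{equation}

\begin{lemma}\label{GN}
For $f\in H^1(\R)$ we have $p(f)\leq\kappa(f)^{k/4}(M(f)/M(Q))^{(k+4)/4}$.
\end{lemma}
\begin{proof}
This is the sharp Gagliardo-Nirenberg inequality; see \cite{N} and \cite{W}.
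\end{proof}

\section{An interaction identity}\label{interaction}

For a smooth solution set $\rho=u^2$. Then
\begin{equation}\label{laws}
\begin{aligned}
u_t+w_x&=0,& w&=u_{xx}+u^{k+1},\\
\rho_t+j_x&=0,& j&=\rho_{xx}-3u_x^2+(1+\gamma)u^{k+2}.
\end{aligned}
\end{equation}

\begin{proposition}\label{P1}
Let $u$ be an $H^1$ solution with mass $M>0$. For all $T<T^*$ and $a>0$,
\begin{equation}\label{inter}
\int_0^T\cT(u)\,dt\leq\frac{M^2}a+3a\int_0^T\Big(K(u)+\|u\|_{L^{k+2}}^{k+2}+a^kM\Big)dt .
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $u$ is smooth. Let $R=M/a^2$ and
$$
\chi(x)=\tfrac12\operatorname{sgn}(x)e^{-|x|/R},\qquad g(x)=\tfrac1{2R}e^{-|x|/R},
$$
so that $\chi'=\delta_0-g$. The functional $I(t)=\int\rho\,(\chi*u)$ satisfies
$|I|\leq M^{3/2}\|\chi\|_{L^2}=M^2/2a$. By \eqref{laws},
$$
I'=\int(uj-\rho w)-\int\big(j\,(g*u)-\rho\,(g*w)\big).
$$
In each integral the terms containing $\rho_{xx}$ and $u_{xx}$ cancel. The first integral is therefore $\cT(u)$.
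Since $\|g*u\|_{L^\infty}\leq a/2$ and $\|g*\rho\|_{L^\infty}\leq a^2/2$, the second is bounded in absolute value by
$$
\frac a2\Big(3K(u)+2\|u\|_{L^{k+2}}^{k+2}\Big)+\frac{a^2}2\int|u|^{k+1}.
$$
We use $a|u|^{k+1}\leq|u|^{k+2}+a^ku^2$ and integrate in time.
\end{proof}

\section{Blow-up for nonpositive energy: $k\geq7$}\label{negative}

\subsection{Modified interaction functional}
Let $f\in H^\infty(\R)$ and $\lambda>0$. Choose $W$ with $W''=\lambda-f$, let $W^{**}$ be its convex envelope, and
set
$$
Z=Z_{\lambda,f}=W-W^{**}\geq0,\qquad O=\{Z>0\}.
$$
The function $Z$ does not depend on the choice of $W$. Define also
$$
\Lambda(x)=\sup_{h\in\R}\,2\int_0^1(1-s)f(x+sh)\,ds .
$$
This function is Lipschitz, satisfies $\Lambda\geq f$, and tends to zero at infinity. We have $Z(x)=0$ exactly when
the tangent to $W$ at $x$ lies below $W$. By Taylor's formula this means $\Lambda(x)\leq\lambda$. Hence
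$O=\{\Lambda>\lambda\}$ is bounded, and $f\leq\lambda$ outside $O$.

On a component $J=(y_-,y_+)$ of $O$ the envelope is affine, and it is tangent to $W$ at both ends. Thus
$Z''=\lambda-f$ on $J$, $Z=Z'=0$ at $y_\pm$, and
\begin{equation}\label{moments}
\int_{y_-}^{y_+}(\lambda-f)\,dx=\int_{y_-}^{y_+}x(\lambda-f)\,dx=0 .
\end{equation}
In particular $|Z'|\leq\int(f-\lambda)_+\leq M(f)/\lambda$. The density described in the introduction is $f+Z''$,
which equals $\lambda$ on $O$ and $f$ elsewhere.

We call $\lambda$ \emph{regular} for $f$ if it is a regular value of $f$, the set $\{\Lambda=\lambda\}$ is finite,
and $\Lambda$ has a nonzero derivative at each point of that set. By Sard's theorem and the coarea formula, almost
every $\lambda>0$ is regular.

\begin{lemma}\label{regular}
Let $u$ be a smooth solution and let $\lambda$ be regular for $u(t)$. Then, for parameters near $(t,\lambda)$, the
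set $O$ consists of a fixed finite number of intervals, whose endpoints depend smoothly on the parameters. At an
endpoint $y$ of a component $J$ we have $u(y,t)<\lambda$ and
\begin{equation}\label{speed}
|\Lambda'(y)|=\frac{2(\lambda-u(y,t))}{|J|}.
\end{equation}
\end{lemma}
\begin{proof}
Let $f=u(t)$. By regularity, $\partial O=\{\Lambda=\lambda\}$, and $O$ has finitely many components, with disjoint
closures. Suppose that $f(x)=\lambda$ at some $x\notin O$. Then $W''(x)=0$, and since $W$ lies above its tangent at
$x$, also $W'''(x)=0$. This is impossible at a regular value of $f$. Hence $\sup_{\R\setminus O}f<\lambda$.

The Jacobian of \eqref{moments} with respect to $(y_-,y_+)$ has absolute value
$|J|(\lambda-f(y_-))(\lambda-f(y_+))>0$. So \eqref{moments} has a smooth solution
$(\tilde y_-,\tilde y_+)$ for nearby parameters $(\tilde t,\tilde\lambda)$. Put
$$
\tilde Z(x)=\int_{\tilde y_-}^x(x-y)\big(\tilde\lambda-u(y,\tilde t)\big)dy
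$$
on each of the new intervals, and $\tilde Z=0$ elsewhere. This is a $C^1$ function. It is positive inside the
intervals: near their ends because $\tilde Z''>0$, and elsewhere by continuity. Let $\tilde W$ correspond to the new
parameters. Then $\tilde W-\tilde Z$ is $C^1$, affine on the intervals, and has positive second derivative outside
them. It is thus a convex minorant of $\tilde W$ which is affine wherever it differs from $\tilde W$, so it is the
convex envelope. This proves the first assertion.

Differentiating \eqref{moments} in $\lambda$ gives $(\lambda-f(y_\pm))\,\partial_\lambda y_\pm=\mp|J|/2$. Since
$\Lambda(y_\pm)=\lambda$, we obtain \eqref{speed}.
\end{proof}

For a smooth solution on $[0,T]$ we define the correction to the interaction functional by
$$
H_\lambda(t)=\int\rho\,\partial_xZ_{\lambda,u(t)}\,dx=-\int\rho_x\,Z_{\lambda,u(t)}\,dx .
$$
It satisfies
\begin{equation}\label{Hbound}
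|H_\lambda(t)|\leq M^2/\lambda .
\end{equation}
By \eqref{laws}, we may choose $W$ so that $\partial_tW=\int_0^xw\,dy$, which is bounded. Taking convex envelopes
does not increase uniform distances, so $t\mapsto Z_{\lambda,u(t)}$ is Lipschitz with values in $L^\infty$. Hence
$H_\lambda$ is Lipschitz in $t$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$. This allows us to
differentiate averages of $H_\lambda$ in $\lambda$ under the integral sign.

\subsection{Monotonicity formula}

\begin{proposition}\label{P2}
Let $u$ be a smooth solution, $0<\delta\leq1/20$ and $0<\lambda_1<\lambda_2$. Suppose that
$u(t)\geq-\delta\lambda_1$. For each $\lambda\in[\lambda_1,\lambda_2]$ which is regular for $u(t)$, we have
\begin{equation}\label{mono}
\begin{split}
\cT(u(t))+H_\lambda'(t)\geq{}&\gamma\int_{\R\setminus O}u^{k+3}+\lambda(\gamma-5\delta)\int_Ou^{k+2}\\
&-3\lambda K(u(t))-B(t,\lambda),
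\end{split}
\end{equation}
where $B\geq0$ and
\begin{equation}\label{Bbound}
\int_{\lambda_1}^{\lambda_2}B(t,\lambda)\frac{d\lambda}{\lambda^2}\leq17\Big(\log\frac{\lambda_2}{\lambda_1}\Big)^{1/2}K(u(t)).
\end{equation}
Moreover $\int_Ou^{k+2}\geq(1-\delta)\int_Ou_+^{k+2}$.
\end{proposition}
\begin{proof}
\emph{Step 1: the identity.} A bar will denote the mean over a component $J$ of $O$. By \eqref{moments},
$\bar u=\lambda$. On $J$ we have $Z_{xxt}=w_x$, so $Z_{xt}-w$ is independent of $x$. Since $\int_JZ_x=0$ for all
nearby times and $Z_x$ vanishes at the endpoints, $\int_JZ_{xt}=0$. Therefore $Z_{xt}=w-\bar w$, and
$$
H_\lambda'=\sum_J\int_J\big(jZ_{xx}+\rho Z_{xt}\big)=\sum_J\int_J\big((\lambda-u)j+(\rho-\bar\rho)w\big).
$$
The terms of second order form a derivative:
$$
(\lambda-u)\rho_{xx}+(\rho-\bar\rho)u_{xx}=\partial_x\big((\lambda-u)\rho_x+(\rho-\bar\rho)u_x\big)
=-\partial_x(S_Ju_x),
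$$
where
$$
S_J=(\lambda-u)^2+\overline{(u-\lambda)^2}.
$$
Adding \eqref{defT} we arrive at
\begin{equation}\label{identity}
\begin{split}
\cT(u)+H_\lambda'={}&\int_{\R\setminus O}\big(\gamma u^{k+3}-3uu_x^2\big)-3\lambda\int_Ou_x^2\\
&+\sum_J\Big(\lambda(1+\gamma)\int_Ju^{k+2}-\bar\rho\int_Ju^{k+1}\Big)-\sum_J\big[S_Ju_x\big]_{y_-}^{y_+}.
\end{split}
\end{equation}
As $u\leq\lambda$ outside $O$, the integrals containing $u_x^2$ add up to at least $-3\lambda K(u)$.

\emph{Step 2: the nonlinear terms.} We have $\lambda\leq\overline{u_+}\leq(1+\delta)\lambda$. Hence
$\overline{u_+^m}\geq\lambda^m$ for every integer $m\geq1$, and
$$
\big|\overline{u^m}-\overline{u_+^m}\big|\leq(\delta\lambda)^m\leq\delta\,\overline{u_+^m}.
$$
The case $m=k+2$ gives the last assertion of the proposition. By H\"older's inequality,
$\overline{u_+^2}\;\overline{u_+^{k+1}}\leq\overline{u_+}\;\overline{u_+^{k+2}}$. It follows that
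$$
\bar\rho\;\overline{u^{k+1}}\leq\frac{(1+\delta)^3}{1-\delta}\,\lambda\,\overline{u^{k+2}}
\leq(1+5\delta)\lambda\,\overline{u^{k+2}} .
$$
This proves \eqref{mono} with $B=\sum_J\sum_{y\in\partial J}S_J(y)|u_x(y)|$.

\emph{Step 3: the boundary terms.} Since $u$ takes the value $\lambda$ in $J$, we have $|u-\lambda|\leq o_J$ on the
closure of $J$, where $o_J^2=|J|\int_Ju_x^2$. Moreover
$$
\overline{|u-\lambda|}=2\,\overline{(\lambda-u)_+}\leq4\lambda,\qquad
0<\lambda-u(y)\leq2\lambda\quad(y\in\partial J).
$$
Thus $S_J(y)\leq6\lambda o_J$, and $|\Lambda'(y)|\leq4\lambda/|J|$ by \eqref{speed}. Summing over the endpoints,
$$
\sum_J\sum_{y\in\partial J}S_J(y)^2|\Lambda'(y)|\leq288\lambda^3K(u).
$$
By the Cauchy-Schwarz inequality,
$$
\frac{B(t,\lambda)}{\lambda^2}\leq17\Big(\frac{K(u)}\lambda\Big)^{1/2}
\Big(\sum_{\Lambda(y)=\lambda}\frac{u_x(y)^2}{|\Lambda'(y)|}\Big)^{1/2}.
$$
By the coarea formula, the integral in $\lambda$ of the last sum is at most $K(u)$. A second application of the
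Cauchy-Schwarz inequality gives \eqref{Bbound}.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
By approximation it suffices to treat a nonzero smooth solution with $u\geq-2\beta$. Let $0<\delta\leq1/20$ and
$$
\lambda_1=2\beta/\delta,\qquad\lambda_2=e^{1/\delta^2}\lambda_1,\qquad
d\mu=\delta^2\lambda^{-2}d\lambda\quad\text{on }[\lambda_1,\lambda_2].
$$
Then $\int\lambda\,d\mu=1$, and the total mass $|\mu|$ is at most $\delta/\beta$. Outside $O$ we have
$|u|\leq\lambda$, so \eqref{mono} gives
$$
\cT(u)+H_\lambda'\geq\lambda\big((\gamma-5\delta)P(u)-3K(u)-2\lambda_2^kM\big)-B .
$$
By \eqref{Bbound}, $\int B\,d\mu\leq17\delta K(u)$. We integrate with respect to $\mu$ and $t$, and use
\eqref{Hbound}:
$$
\int_0^T\big((\gamma-5\delta)P(u)-(3+17\delta)K(u)\big)dt\leq2\lambda_2^kMT+\frac{M^2}{\beta^2}
+|\mu|\int_0^T\cT(u)\,dt .
$$
Since $\|u\|_{L^{k+2}}^{k+2}\leq P(u)+2(2\beta)^kM$, Proposition \ref{P1} with $a=\beta$ bounds the last term by
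$$
\frac{M^2}{\beta^2}+3\delta\int_0^T\big(K(u)+P(u)+3(2\beta)^kM\big)dt .
$$
Finally, conservation of energy gives
$$
\gamma P(u)-3K(u)=\frac{k-6}2K(u)-kE,\qquad|P(u)|\leq(k+2)\big(K(u)+|E|\big).
$$
The theorem follows on choosing $\delta$ small in terms of $k$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
As $E\leq0$, Lemma \ref{GN} gives $K(u)\lesssim_kK(u)^{k/4}M^{(k+4)/4}$, that is,
$K(u)\gtrsim_kM^{-(k+4)/(k-4)}$. Hence
\begin{equation}\label{lower}
K(u(t))+|E|\gtrsim_kML^k .
\end{equation}
Theorem \ref{T1} with $\varepsilon=1/4$ and $\beta=c_kL$ yields
$$
\frac14\int_0^T\big(K(u)+|E|\big)dt\leq Cc_k^kML^kT+Cc_k^{-2}M^2L^{-2},
$$
where $C$ depends only on $k$. If $c_k$ is small, \eqref{lower} lets us absorb the first term on the right. This
proves the integral bound, and the bound on $T$ follows from it and \eqref{lower}.
\end{proof}

\section{Blow-up below the ground state threshold}\label{large}

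Throughout this section $k\geq9$. Near the soliton $\cT$ is small, so we need estimates which are exact at $Q$.

\subsection{Variational estimates}
Let $f\in H^1(\R)$ be nonnegative and nonzero, with $M(f)\leq M(Q)$. Write $A=\max f$, $\kappa=\kappa(f)$,
$p=p(f)$, and
$$
\sigma=\sigma(f)=\frac{\int f^{k+3}}{A\,P(f)},\qquad\tau=\tau(f)=\frac{\int ff_x^2}{A\,K(f)} .
$$
Both numbers lie in $(0,1]$, and by \eqref{Q},
\begin{equation}\label{Tform}
\cT(f)=A\,K(Q)\,(2\sigma p-3\tau\kappa).
\end{equation}
In particular $2\sigma(Q)=3\tau(Q)$. If $p\geq1$, then $A^k\geq P(f)/M(f)\geq1$. Integrating the derivative of
$f^{(k+4)/2}$ gives
\begin{equation}\label{sup}
A^{(k+4)/2}\leq\frac{k+4}4\big(K(f)P(f)\big)^{1/2}.
\end{equation}

\begin{lemma}\label{sigma}
The following bounds hold.
\begin{itemize}
\item[(i)] $\sigma^{-(k+4)}\leq k^2\kappa p^{-\alpha}$.
\item[(ii)] If $\kappa\leq6p/k$, then $\sigma\geq\frac{k+4}{k+6}\big(\sqrt k\,\cN(f)\big)^{-2/(k+4)}$.
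\end{itemize}
\end{lemma}
\begin{proof}
By H\"older's inequality, $\sigma A\geq(P(f)/M(Q))^{1/k}$. Together with \eqref{sup} and \eqref{Q} this gives
$\sigma^{-(k+4)}\leq\frac{k(k+4)}{16}M(Q)^2\kappa p^{-\alpha}$, which implies (i).

For (ii), let $m=(k+4)/2$ and $F(\theta)=P(f)^{-1}\int_{f\leq\theta A}f^{k+2}$. The hypothesis says that
$K(f)/P(f)\leq3/(k+2)$. By the layer cake formula and \eqref{sup},
$$
F(\theta)\leq\frac{k+2}m\,\frac{\cN(f)(\theta A)^m}{P(f)}
\leq\frac{k+2}2\Big(\frac{K(f)}{P(f)}\Big)^{1/2}\cN(f)\,\theta^m\leq\sqrt k\,\cN(f)\,\theta^m .
$$
Since $F(1)=1$, the number $\theta_0=(\sqrt k\,\cN(f))^{-1/m}$ is at most $1$. Therefore
\[
\sigma=\int_0^1(1-F(\theta))\,d\theta\geq\int_0^{\theta_0}\big(1-(\theta/\theta_0)^m\big)d\theta
=\frac m{m+1}\theta_0 .\qedhere
\]
\end{proof}

The next proof is a quantitative form of Nagy's argument \cite{N} for Lemma \ref{GN}.

\begin{lemma}\label{near}
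Let $k$ be sufficiently large. If $1\leq p\leq k^2$ and $\kappa\leq1+\alpha(p-1)$, then $\cT(f)\geq(p-1)/3$.
\end{lemma}
\begin{proof}
Let $q=Q/Q(0)$ and $\omega(v)=v\sqrt{1-v^k}$. By \eqref{Q} we have $|q'|=\omega(q)$ and
$$
D:=\int(q')^2=2\int_0^1\omega\geq\frac23,\qquad\int q^{k+2}=\alpha D,\qquad\int q^2=(1+\alpha)D .
$$
Since $AK(Q)\geq D\geq2/3$, it suffices by \eqref{Tform} to prove that $2\sigma p-3\tau\kappa\geq(p-1)/2$.

Suppose first that $p\geq3$. Then $\kappa\leq(\frac13+\alpha)p\leq k^2$, and Lemma \ref{sigma}(i) gives
$\sigma\geq k^{-4/(k+4)}$. So $2\sigma p-3\tau\kappa\geq(2\sigma-1-3\alpha)p\geq p/2$ for large $k$.

Now let $d=p-1\in[0,2]$. Put $v=f/A$, $a=A/Q(0)$ and $r=pa^{-k}$. Then
\begin{equation}\label{vints}
\int v_x^2=\frac{\kappa D}{a^2},\qquad\int v^{k+2}=\frac{\alpha rD}{a^2},\qquad
\int\omega(v)^2\leq\frac{(1+\alpha(1-r))D}{a^2}.
\end{equation}
As $v$ goes from $0$ to $1$ and back, $\int\omega(v)|v_x|\geq D$. Hence
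$\Theta=D^{-1}\|v_x\|_{L^2}\|\omega(v)\|_{L^2}$ is at least $1$. On the other hand $a^{-4}=(r/p)^\alpha$, so
\eqref{vints} gives
$$
2\log\Theta\leq\alpha\big(h(p)-h(r)\big),\qquad h(y)=y-1-\log y .
$$
Since $0\leq h(r)\leq h(p)\leq d^2/2$, we conclude that
\begin{equation}\label{close}
r\gtrsim1,\qquad|r-1|\lesssim d,\qquad\Theta-1\lesssim d^2/k .
\end{equation}
The unit vectors $e_1=|v_x|/\|v_x\|_{L^2}$ and $e_2=\omega(v)/\|\omega(v)\|_{L^2}$ have inner product at least
$1/\Theta$. Thus $\|e_1-e_2\|_{L^2}\lesssim d/\sqrt k$.

Let $\nu:[0,1]\to[0,1]$ be continuous and let $\nu_*=\frac2D\int_0^1\nu\omega$. As before,
$\int(1-\nu(v))e_1e_2\geq(1-\nu_*)/\Theta$. Consequently, with $C$ absolute,
\begin{equation}\label{nu}
\int\nu(v)e_i^2\leq\nu_*+Cd/\sqrt k,\qquad i=1,2 .
\end{equation}
The choice $\nu(v)=v$, $i=1$ gives $\tau\leq\tau(Q)+Cd/\sqrt k$. Next take
$$
\nu(v)=\frac{kv^k(1-v)}{1-v^k}\leq\min\big(1,\ v^k+kv^k(1-v)\big).
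$$
Then $\nu_*=4(1-\sigma(Q))$ and $\nu_*\leq6/k$. By \eqref{vints}, \eqref{close} and \eqref{nu},
$$
1-\sigma\leq\frac{1+\alpha(1-r)}{4r}\int\nu(v)e_2^2\leq1-\sigma(Q)+Cd/\sqrt k .
$$
Using $2\sigma(Q)=3\tau(Q)$, $p=1+d$ and $\kappa\leq1+\alpha d$, we obtain
$$
2\sigma p-3\tau\kappa\geq\big(2\sigma(Q)(1-\alpha)-C/\sqrt k\big)d\geq d
$$
for large $k$, because $\sigma(Q)\geq1-3/2k$.
\end{proof}

We shall apply these estimates to the positive part of the solution.

\begin{lemma}\label{trap}
Let $u_0\in\cB$, $M(u_0)=M(Q)$ and $\eta=E(u_0)/E(Q)<1$. Let $T<T^*$. If $k$ is even, assume that $u\geq-3/4$ on
$\R\times[0,T]$. Put $\kappa_+=\kappa(u_+(t))$ and $p_+=p(u_+(t))$. Then, for $t\in[0,T]$,
\begin{equation}\label{trap1}
1\leq\kappa_+\leq p_+,\qquad\kappa_+\leq\alpha p_++(1-\alpha)\eta,\qquad p_+-1\geq1-\eta,
\end{equation}
\begin{equation}\label{trap2}
\cT(u)\geq\cT(u_+),\qquad\kappa(u)\leq\alpha p_++2,\qquad\|u\|_{L^{k+2}}^{k+2}\leq2P(u_+).
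\end{equation}
Suppose moreover that $\cT(u)+H'\geq cp_+$ almost everywhere on $[0,T]$, where $c\in(0,1]$ and $H$ is Lipschitz with
$|H|\leq1$. Then $T+\int_0^TK(u)\,dt\lesssim c^{-2}$.
\end{lemma}
\begin{proof}
By \eqref{energy} and Lemma \ref{GN}, $\kappa(u)-\alpha\kappa(u)^{1/\alpha}\leq(1-\alpha)\eta$. This excludes
$\kappa(u)=1$, and it forces $\kappa(u)>1$ when $\eta\leq0$. By continuity, $\kappa(u(t))>1$ in all cases. Then
\eqref{energy} gives $p(u)\geq\kappa(u)$.

Let $z=\min(u,0)$. We claim that $P(z)\leq K(z)$ and $\cT(z)\geq0$. This is clear for odd $k$. For even $k$ it
follows from $|z|\leq3/4$, $M(z)\leq2$ and the inequalities
$$
\int z^6\leq M(z)^2K(z),\qquad\int|z|^7\leq\frac{25}{16}M(z)^2\int|z|z_x^2 .
$$
These are obtained by integrating the derivatives of $z^2$ and $|z|^{5/2}$ to bound $\|z\|_{L^\infty}$.

The claim gives $\cT(u)\geq\cT(u_+)$, $E(u_+)\leq E(u)$, $u_+\neq0$ and $p_+\geq\kappa_+$. Lemma \ref{GN} now
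implies $\kappa_+\geq1$, and \eqref{energy} gives the rest of \eqref{trap1}. We also have
$\int|z|^{k+2}\leq P(u_+)$: for odd $k$ because $P(u)>0$, and for even $k$ because
$\int|z|^{k+2}\leq M(Q)\leq P(Q)$. In both cases $p(u)\leq p_++1$, and \eqref{trap2} follows.

Finally, Proposition \ref{P1} and \eqref{trap2} give, for $a\leq1$ and an absolute constant $C\geq1$,
$$
c\int_0^Tp_+\,dt\leq2+\frac4a+Ca\int_0^Tp_+\,dt .
$$
We choose $a=c/2C$ and note that $1+K(u)\lesssim p_+$.
\end{proof}

For large $k$, Lemmas \ref{near} and \ref{trap} show that
\begin{equation}\label{moderate}
\cT(u(t))\geq\frac{p_+-1}3\geq\frac{1-\eta}{3(2-\eta)}\,p_+\qquad\text{whenever }p_+\leq k^2 .
\end{equation}

\subsection{Proof of Theorems \ref{T3} and \ref{T4}}

\begin{proof}[Proof of Theorem \ref{T3}]
We choose $c_0$ small and then $k_0$ large, so that in particular $b_k\geq1/2$. The bound below is locally uniform
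in $\eta<1$. By approximation, we may therefore assume that $u$ is smooth and $u\geq-\frac32b_k$. Let
$$
\delta=\frac1{20},\qquad\lambda_1=30b_k,\qquad\lambda_2=2\lambda_1,\qquad
H=2\lambda_1\int_{\lambda_1}^{\lambda_2}H_\lambda\frac{d\lambda}{\lambda^2}.
$$
This is an average with respect to a probability measure, and $\lambda_1\geq15$. So $|H|\leq1$ by \eqref{Hbound}.
By Lemma \ref{trap}, it remains to bound $\cT(u)+H'$ from below by a multiple of $p_+$.

\smallskip
\noindent\textbf{Case A:} $p_+\leq k^2$. By \eqref{sup} and \eqref{trap1}, $(\max u)^{k+4}\lesssim k^6$. Hence
$\max u\leq2<\lambda_1$ for large $k$. The set $O$ is then empty at all nearby times, so $H'=0$, and
\eqref{moderate} applies.

\smallskip
\noindent\textbf{Case B:} $p_+>k^2$. By \eqref{trap2}, $K(u)\lesssim P(u_+)/k$. Since either $k$ is odd or
$u\geq-1$, we have $\gamma u^{k+3}\geq\frac12u_+^{k+2}-u^2$ pointwise. Proposition \ref{P2} therefore gives
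$$
\cT(u)+H_\lambda'\geq\tfrac12P(u_+)-M(Q)-3\lambda K(u)-B .
$$
Averaging and using \eqref{Bbound}, we find
$$
\cT(u)+H'\geq\tfrac12P(u_+)-M(Q)-40\lambda_1K(u)\geq\Big(\frac12-\frac1{k^2}-\frac{Cb_k}k\Big)P(u_+),
$$
with $C$ absolute. If $c_0$ is small and $k$ is large, the right-hand side is at least $P(u_+)/4\geq p_+/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We apply Lemma \ref{trap} with $H=0$. Consider a time at which $\kappa_+\leq6p_+/k$. By \eqref{trap1},
$$
\kappa_+p_+^{-\alpha}\leq\kappa_+^{1-\alpha}\leq\kappa(u)^{1-\alpha}=\cG(u)^4 .
$$
Hence, by Lemma \ref{sigma}, either inequality in \eqref{hyp4} implies
$$
\sigma(u_+)\geq\sigma_k:=\frac7k\cdot\frac{k+4}{k+6}.
$$
Note that $\sigma_k>6/k$, because $k\geq9$.

If $E(u_0)\leq0$, then $\kappa_+\leq4p_+/k$ at all times. By \eqref{Tform} and \eqref{trap2},
$$
\cT(u)\geq2K(Q)\Big(\sigma_k-\frac6k\Big)p_+ .
$$
If $E(u_0)>0$ and $k\geq k_0$, we use \eqref{moderate} when $p_+\leq k^2$. When $p_+>k^2$ we have
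$\kappa_+\leq(4/k+1/k^2)p_+$, and so, for large $k$,
$$
\cT(u)\geq K(Q)\Big(2\sigma_k-\frac{12}k-\frac3{k^2}\Big)p_+\geq\frac{K(Q)}k\,p_+ .
$$
In both cases Lemma \ref{trap} yields \eqref{life}.
\end{proof}

\end{document}
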